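\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Ball}{\mathcal B}
\newcommand{\Res}{\mathcal R}
\newcommand{\tdg}{\widetilde{dg}}
\newcommand{\tD}{\widetilde{\Delta}_g}

\begin{document}

\title{\sc A short proof of the Littlewood-Paley estimates on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove Bouclet's weighted Littlewood-Paley estimates on manifolds with ends,
with no pseudo-differential calculus and no non doubling Calder\'on-Zygmund theory.
The analysis at infinity is reduced to one $L^2$ estimate, which follows from a
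change of variables.
\end{abstract}

\section{Main results}

Let $\Delta_g$ and $dg$ be the Laplace-Beltrami operator and the volume measure of a
complete Riemannian manifold $(\M,g)$. Fix $\varphi_0\in C_0^\infty(\Ra)$ and
$\varphi\in C_0^\infty(0,+\infty)$ such that
\begin{equation}\label{partition}
\varphi_0(\lambda)+\sum_{k\ge0}\varphi(2^{-k}\lambda)=1,\qquad\lambda\ge0 .
\end{equation}
Any non negative self-adjoint operator $P$ acting on functions on $\M$ then has a
square function
$$
S_Pu=\Big(|\varphi_0(P)u|^2+\sum_{k\ge0}|\varphi(2^{-k}P)u|^2\Big)^{1/2},
$$
and the problem is to compare the $L^p$ norms of $u$ and $S_Pu$. For the Laplacian of
$\Ra^n$ they are equivalent when $1<p<\infty$ \cite{St70}. Comparisons of this kind
serve, for example, to reduce Strichartz estimates to spectrally localized data
\cite{BGT}.

If the volume of balls grows exponentially, $\varphi(-\Delta_g)$ may be unbounded on
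$L^p(\M,dg)$ (see \cite{Ta,Bo2}), and the equivalence then fails. Bouclet \cite{Bo1}
proved that, on a large class of manifolds with ends, it is restored by a suitable
change of measure and conjugation of $\Delta_g$. His proof, the only one we know in
this generality, has three main parts: a semi-classical parametrix for
$\varphi(-h^2\Delta_g)$; weighted $L^p$ bounds for its remainder, obtained by showing
through Beals' criterion that the resolvent is pseudo-differential; and a
Calder\'on-Zygmund decomposition for a non doubling measure. The first two form the
separate paper \cite{Bo2}. The proof below needs none of the three, and uses no result
of \cite{Bo1,Bo2}.

The idea is best seen on an end $(R,+\infty)\times S$ with metric
$dr^2+w(r)^{-2}d\theta^2$ and dimension $n$. Suppose that $u$ vanishes on the tube
$\{|\theta-\theta_0|<\delta\}$. A small angular translation, cut off so as to act only
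inside the tube, does not change $u$. It does change the metric, but by an amount that
is bounded independently of $\delta$ and $r$. Since functions of the Laplacian depend
smoothly on the metric, $\varphi(-\Delta_g)u$ is smooth in $\theta$ at scale $\delta$.
Dually, for $x=(r_0,\theta_0)$, the kernel $K$ of $\varphi(-\Delta_g)$ satisfies
\begin{equation}\label{idea}
\int_{|\theta(y)-\theta_0|\ge\delta}|K(x,y)|^2\,dg(y)\lesssim
\big(w(r_0)/\delta\big)^{n-1}.
\end{equation}
The factor $\delta^{1-n}$ exactly compensates the angular measure of the tube of width
$2\delta$. By the Cauchy-Schwarz inequality and Schur's test, this settles the part of
the problem that is far from the diagonal. Near the diagonal, the Euclidean
Calder\'on-Zygmund theorem is enough.

Several ingredients are borrowed. The splitting by finite propagation speed is due to
Cheeger, Gromov and Taylor \cite{CGT,Ta}, and Section \ref{local} is a routine form of
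their method; see \cite{MMV} for an earlier treatment of the local part without
parametrix. On $ax+b$ groups, the analogue of Bouclet's operator is the distinguished
Laplacian studied in \cite{He,CGHM,HS}, and the passage from weighted $L^2$ bounds to
$L^1$ bounds is familiar there, in particular from Hebisch and Steger \cite{HS}.
Truncated translations were introduced in regularity theory by Escher, Pr\"uss and
Simonett \cite{EPS} (see also \cite{Sh}). The Fourier expansion in the resolvent used in
Lemma \ref{smooth} is a device found in Jensen and Nakamura \cite{JN}. Finally,
differentiating a conjugated operator amounts to taking commutators, so that our
argument is related to that of \cite{Bo2}. Our contribution is to adapt the conjugation
to the tube, which gives (\ref{idea}) directly, with no symbols and no group structure.

We now give precise statements. The following class of manifolds is that of
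\cite{Bo1,Bo2}, with $R$ taken large enough for the end to be $\{r>R\}$.

\begin{defi}\label{manifold}
A Riemannian manifold $(\M,g)$ without boundary, of dimension $n\ge2$, is almost
asymptotic if there are a smooth function $r:\M\to\Ra$ tending to $+\infty$ at
infinity, a real number $R$, a compact manifold $S$ and a smooth function
$w:\Ra\to(0,+\infty)$ such that:
\begin{enumerate}
\item $\{r>R\}$ is identified with $(R,+\infty)\times S$, the first coordinate being $r$;
\item if $\theta$ denotes local coordinates on $S$, then
$$
g=\sum_{j,k=1}^nG_{jk}(r,\theta)e_je_k,\qquad
e=\big(dr,\ w(r)^{-1}d\theta_1,\ \ldots,\ w(r)^{-1}d\theta_{n-1}\big),
$$
where, for $r>R$ and locally uniformly in $\theta$, the symmetric matrix $G=(G_{jk})$
is uniformly positive definite and bounded together with all its derivatives;
\item $w$ is bounded and $|w^{(k)}|\le C_kw$ for all $k\ge1$.
\end{enumerate}
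\end{defi}

Conical, cylindrical and hyperbolic ends correspond to $w(r)=r^{-1}$, $1$ and $e^{-r}$
for large $r$. From now on $(\M,g)$ is almost asymptotic and we set
$$
\rho=w(r)^{(n-1)/2},\qquad\tdg=\rho^2dg,\qquad\tD=\rho^{-1}\Delta_g\,\rho .
$$
Thus $\tdg\approx drd\theta$ on the end, and $\tD$ is self-adjoint on $L^2(\M,\tdg)$.
A temperate weight is a measurable function $W:\Ra\to(0,+\infty)$ such that, for some
$C,M>0$,
\begin{equation}\label{temperate}
W(r')\le CW(r)(1+|r-r'|)^M,\qquad r,r'\in\Ra .
\end{equation}
Products and real powers of temperate weights are temperate. In all statements
$u\in C_0^\infty(\M)$, and the constants do not depend on $u$. The main result is the
following one (Theorems 1.2 and 1.5 in the arXiv version of \cite{Bo1}).

\begin{theo}\label{main}
Let $1<p<\infty$ and let $W$ be a temperate weight, for instance $W=1$. Then
$$
\|W(r)u\|_{L^p(\M,\tdg)}\approx\|W(r)S_{-\tD}u\|_{L^p(\M,\tdg)} .
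$$
\end{theo}

Since $S_{-\Delta_g}u=\rho\,S_{-\tD}(\rho^{-1}u)$, we may apply this to $\rho^{-1}u$
with the weight $W\rho^{1-2/p}$, provided that the latter is temperate. This gives:

\begin{coro}
If $w$ and $W$ are temperate weights and $1<p<\infty$, then
$$
\|W(r)u\|_{L^p(\M,dg)}\approx\|W(r)S_{-\Delta_g}u\|_{L^p(\M,dg)} .
$$
\end{coro}

The two other theorems of \cite{Bo1} hold for all $w$ and come at little extra cost.

\begin{theo}\label{remainder}
If $2\le p<\infty$ and $M\ge0$, then
$$
\|u\|_{L^p(\M,dg)}\lesssim\|S_{-\Delta_g}u\|_{L^p(\M,dg)}
+\|(-\Delta_g+i)^{-M}u\|_{L^2(\M,dg)} .
$$
\end{theo}

\begin{theo}\label{localized}
If $\chi\in C_0^\infty(\M)$, $2\le p<\infty$ and $\frac n2-\frac np\le1$, then
$$
\|(1-\chi)u\|_{L^p(\M,dg)}\lesssim
\Big(\sum_{k\ge0}\|(1-\chi)\varphi(-2^{-k}\Delta_g)u\|^2_{L^p(\M,dg)}\Big)^{1/2}
+\|u\|_{L^2(\M,dg)} .
$$
\end{theo}

\section{Estimates near the diagonal}\label{local}

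We write $L=-\Delta_g$, $\|\cdot\|_p$ for the norm of $L^p=L^p(\M,dg)$, $d$ for the
Riemannian distance and $\Ball(x,t)$ for closed balls. By Definition \ref{manifold},
\begin{equation}\label{lip}
r\ \mbox{ and }\ \log w(r)\ \mbox{ are Lipschitz functions on }\M .
\end{equation}
As $r$ is proper, $\M$ is complete, so $L$ is essentially self-adjoint on
$C_0^\infty(\M)$. We denote by $\E$ the space of even Schwartz functions on $\Ra$,
with the norms
$$
|f|_N=\max_{j\le N}\ \sup_{\xi}\ (1+|\xi|)^N|f^{(j)}(\xi)| .
$$

Each $x\in\M$ is the center of a chart onto $\{z\in\Ra^n:|z|<1\}$ in which $g$ is
positive definite and bounded with all its derivatives, uniformly in $x$. Indeed, if
$x=(r_0,\theta_0)$ with $r_0\ge R+2$, we take for $z$ a fixed large multiple of
$(r-r_0,(\theta-\theta_0)/w(r_0))$, using a finite atlas of $S$; the other points form
a compact set. On $\{|z|\le1/2\}$, $d$ is uniformly comparable to the Euclidean
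distance. We fix $a\in(0,1)$ such that $\Ball(x,3a)\subset\{|z|<1/4\}$ for all $x$.

For $0<h\le1$, the operator $h^2L$ is uniformly elliptic in the variable $z/h$, with
uniformly smooth coefficients. The interior elliptic estimate on the unit ball and the
embedding $H^{2n}\subset C^1$ therefore give
\begin{equation}\label{sobolev}
\|v\|_\infty+h\|\nabla v\|_\infty\lesssim h^{-n/2}\|(1+h^2L)^nv\|_2 .
\end{equation}
Taking $h=1$ and interpolating with $L^2$, we get
\begin{equation}\label{2p}
\|F(L)\|_{L^2\to L^p}\lesssim\sup_{\lambda\ge0}\,(1+\lambda)^n|F(\lambda)|,
\qquad2\le p\le\infty .
\end{equation}
For $f\in\E$, the kernel $K_{f,h}$ of $f(h\sqrt L)$ with respect to $dg$ is smooth and
symmetric. If we factor out $(1+h^2L)^{-n}$ on each side of $f(h\sqrt L)$, then
(\ref{sobolev}) and its dual yield
\begin{equation}\label{kernel}
|K_{f,h}(x,y)|+h|\nabla_xK_{f,h}(x,y)|\lesssim h^{-n}|f|_{4n}.
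\end{equation}

On a complete manifold, the kernel of $\cos(t\sqrt L)$ is supported in $\{d\le|t|\}$
(see \cite{CGT}). To use this, choose a real even $\eta\in C_0^\infty(-1,1)$ equal to
$1$ near $0$, and write $f=\sum_{j\ge0}f_j$ with
$$
\hat f_0=\eta\hat f,\qquad
\hat f_j(t)=\big(\eta(2^{-j}t)-\eta(2^{1-j}t)\big)\hat f(t)\quad(j\ge1).
$$
For $j\ge1$, $\hat f_j$ is supported where $|t|\approx2^j$. Hence, for all $N$ and $A$,
there is $N'$ such that
\begin{equation}\label{pieces}
|f_j|_N\lesssim2^{-jA}|f|_{N'},\qquad j\ge0 .
\end{equation}
Moreover $f_j(h\sqrt L)=(2\pi)^{-1}\int\hat f_j(t)\cos(th\sqrt L)\,dt$, so that
\begin{equation}\label{speed}
K_{f_j,h}(x,y)=0\qquad\mbox{if}\quad d(x,y)>2^jh .
\end{equation}

In the rest of this section $\varphi_0\in C_0^\infty(\Ra)$ and
$\varphi\in C_0^\infty(0,+\infty)$ need not satisfy (\ref{partition}). We set
$$
A_0=\varphi_0(L),\qquad A_k=\varphi(2^{1-k}L)\quad(k\ge1).
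$$

\begin{lemm}\label{split}
One has $A_k=B_k+c_k(\sqrt L)$, where $c_k\in\E$ satisfies, for every $N$,
\begin{equation}\label{ck}
|c_k|_N\le C_N2^{-k},
\end{equation}
and where the $B_k$ have smooth symmetric kernels, supported in $\{d\le a\}$, with
\begin{equation}\label{Bk}
\sum_k|B_k(x,y)|\lesssim d(x,y)^{-n},\qquad
\sum_k|\nabla_xB_k(x,y)|\lesssim d(x,y)^{-n-1}.
\end{equation}
If $\varphi$ is real valued, the $B_k$ are self-adjoint.
\end{lemm}

\begin{proof}
Take $B_0=0$ and $c_0(\xi)=\varphi_0(\xi^2)$. For $k\ge1$ we have $A_k=f(h\sqrt L)$
with $f(\xi)=\varphi(\xi^2)$ and $h=2^{(1-k)/2}$, and we set
$$
B_k=\sum_{2^jh\le a}f_j(h\sqrt L),\qquad c_k(\xi)=\sum_{2^jh>a}f_j(h\xi).
$$
The $f_j$ are real if $\varphi$ is. By (\ref{pieces}),
$|c_k|_N\lesssim\sum_{2^jh>a}h^{-N}2^{-j(N+2)}\lesssim h^2$, which is (\ref{ck}). The
support property follows from (\ref{speed}). By (\ref{kernel}), (\ref{pieces}) and
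(\ref{speed}), with $d=d(x,y)$,
$$
|B_k(x,y)|+h|\nabla_xB_k(x,y)|\lesssim h^{-n}\sum_{j\ge0,\ 2^jh\ge d}2^{-j(n+2)}
\lesssim h^{-n}(1+d/h)^{-n-2}.
$$
Summing separately over $h\ge d$ and $h<d$ gives (\ref{Bk}).
\end{proof}

We use the Calder\'on-Zygmund theorem in the following form
\cite[Chapter I, \S5]{St93}: if an operator on $\Ra^n$ has norm at most $1$ on $L^2$
and a kernel $k\in C_0^\infty(\Ra^{2n})$ such that
$|\nabla_{z,z'}k(z,z')|\le|z-z'|^{-n-1}$, then its norm on $L^p$, $1<p<\infty$, is at
most a constant depending only on $n$ and $p$.

\begin{prop}\label{near}
Let $1<p<\infty$ and let $V$ be a positive measurable function on $\M$ such that
$V(x)\approx V(y)$ for $d(x,y)\le2a$. Then, uniformly in $m$ and in the signs
$\epsilon_k=\pm1$,
$$
\Big\|V\sum_{k\le m}\epsilon_kB_ku\Big\|_p\lesssim\|Vu\|_p .
$$
\end{prop}

\begin{proof}
The operator $T=\sum_{k\le m}\epsilon_kB_k$ is uniformly bounded on $L^2$, by
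(\ref{ck}) and because $\sum_k|\varphi(2^{-k}\lambda)|$ is bounded. Let $(x_i)$ be a
maximal family of points at mutual distances $>a$. The balls $\Ball(x_i,a)$ cover $\M$,
so we can write $u=\sum u_i$ where the $u_i$ are the restrictions of $u$ to disjoint
subsets of these balls. The function $Tu_i$ is supported in $\Ball(x_i,2a)$. These
larger balls have bounded overlap, since the $\Ball(x_i,a/2)$ are disjoint and all
balls of radius $a/2$ or $3a$ have comparable volumes.

Fix $\zeta\in C_0^\infty(\{|z|<1/2\})$ equal to $1$ for $|z|\le1/4$. In the chart
centered at $x_i$ we have $Tu_i=\zeta T\zeta u_i$, and the kernel of $\zeta T\zeta$
with respect to the Lebesgue measure is $\zeta(z)T(z,z')\zeta(z')\sqrt{\det g(z')}$. By
(\ref{Bk}) and symmetry, its gradient is $O(|z-z'|^{-n-1})$. Hence
$\|Tu_i\|_p\lesssim\|u_i\|_p$ uniformly, and
$$
\|VTu\|_p^p\lesssim\sum_iV(x_i)^p\|Tu_i\|_p^p\lesssim\sum_iV(x_i)^p\|u_i\|_p^p
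\lesssim\|Vu\|_p^p .\qedhere
$$
\end{proof}

\section{Estimates far from the diagonal}\label{global}

It remains to bound the operators $c_k(\sqrt L)$. In this section $f\in\E$,
$K_f=K_{f,1}$, and $N$ is a large integer independent of $f$. Let $H^1$ be the
completion of $C_0^\infty(\M)$ for the norm $(\|v\|_2^2+\|\nabla v\|_2^2)^{1/2}$.

\begin{lemm}\label{smooth}
Let $g_s$ be metrics on $\M$ depending smoothly on a parameter $s$ in a Euclidean ball,
such that everywhere
\begin{equation}\label{tame}
C_0^{-1}g\le g_s\le C_0g,\qquad|\partial_s^\alpha g_s|_g\le C_\alpha
\quad\mbox{for all }\alpha .
\end{equation}
Set $L_s=-\Delta_{g_s}$. Then $s\mapsto f(\sqrt{L_s})$ is of class $C^n$ with values in
the bounded operators from $L^2$ to $H^1$, and
$$
\|\partial_s^\alpha f(\sqrt{L_s})\|_{L^2\to H^1}\lesssim|f|_N,\qquad|\alpha|\le n,
$$
with a constant depending on $(g_s)$ only through the constants in (\ref{tame}).
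\end{lemm}

\begin{proof}
All the $g_s$ are complete and define the same spaces $L^2$ and $H^1$, with uniformly
equivalent norms. The forms
$$
\int\big(\langle du,dv\rangle_{g_s}+u\bar v\big)\,dg_s\qquad\mbox{and}\qquad
\int u\bar v\,dg_s
$$
define operators $Q_s:H^1\to(H^1)^*$ and $J_s:L^2\to(H^1)^*$. By (\ref{tame}), they are
smooth in $s$ for the operator norm, with bounded derivatives, and $Q_s$ is uniformly
coercive, hence has a uniformly bounded inverse. Therefore
$$
\Res_s:=(1+L_s)^{-1}=Q_s^{-1}J_s:L^2\to H^1
$$
is smooth in $s$, with bounded derivatives of every order. Since $\Res_s$ is
self-adjoint on $L^2(\M,dg_s)$, the operators $e^{it\Res_s}$, $t\in\Ra$, are uniformly
bounded on $L^2$. Duhamel's formula
$$
\partial_{s_l}e^{it\Res_s}
=i\int_0^te^{i(t-\sigma)\Res_s}(\partial_{s_l}\Res_s)e^{i\sigma\Res_s}\,d\sigma
$$
then gives by induction
\begin{equation}\label{duhamel}
\|\partial_s^\alpha e^{it\Res_s}\|_{L^2\to L^2}\lesssim(1+|t|)^{|\alpha|}.
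\end{equation}

The function $F(\lambda)=f(\sqrt\lambda)$ satisfies
$F^{(j)}(\lambda)=(D^jf)(\sqrt\lambda)$, where
$Df(\xi)=f'(\xi)/(2\xi)=\frac12\int_0^1f''(\sigma\xi)d\sigma$ maps $\E$ continuously to
itself. So $F$ is smooth on $[0,+\infty)$ and rapidly decreasing with its derivatives,
and $b(\tau)=\tau^{-1}F(\tau^{-1}-1)$ belongs to $C^{n+2}([0,1])$, with norm
$O(|f|_N)$. Extend $b$ to a function of comparable $C^{n+2}$ norm supported in
$[-1,2]$. Then $|\hat b(t)|\lesssim(1+|t|)^{-n-2}|f|_N$ and
$$
f(\sqrt{L_s})=\Res_s\,b(\Res_s)=\frac1{2\pi}\,\Res_s\int\hat b(t)e^{it\Res_s}\,dt .
$$
By (\ref{duhamel}), we may differentiate $n$ times under the integral sign.
\end{proof}

Let $x=(r_0,\theta_0)$ with $r_0\ge R+2$. As $S$ is compact, we can choose coordinates
$\theta\in\{|\theta|<2\}$ on $S$, with $\theta_0=0$, in which the bounds on $G$ are
uniform in $x$. We define the tubes around $x$ by
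$$
\Gamma_\delta=\{r>R,\ |\theta|<\delta\}\quad\mbox{if }0<\delta\le1,\qquad
\Gamma_\delta=\M\quad\mbox{if }\delta>1 .
$$
The next lemma is the key estimate.

\begin{lemm}\label{tube}
Uniformly in $x$ and $\delta\in(0,1]$,
$$
\|K_f(x,\cdot)\|_{L^2(\M\setminus\Gamma_\delta,\,dg)}\lesssim
\big(w(r_0)/\delta\big)^{(n-1)/2}|f|_N .
$$
\end{lemm}

\begin{proof}
Let $u\in L^2$ vanish on $\Gamma_\delta$ and let $v=f(\sqrt L)u$, which is a smooth
function. By duality, it is enough to show that
\begin{equation}\label{goal}
|v(x)|^2\lesssim\delta^{1-n}w(r_0)^{n-1}|f|_N^2\|u\|_2^2 .
\end{equation}
Fix $\beta\in C_0^\infty(\{|\theta|<1\})$ equal to $1$ for $|\theta|\le1/2$, and a
smooth function $\kappa(r)$ equal to $0$ for $r\le R+1/2$ and to $1$ for $r\ge R+1$.
For $s\in\Ra^{n-1}$ with $|s|<s_0$, set
$$
\Phi_s(r,\theta)=\big(r,\ \theta+\delta\kappa(r)\beta(\theta/\delta)s\big)
\ \mbox{ on }\Gamma_\delta,\qquad\Phi_s=\mbox{id}\ \mbox{ elsewhere}.
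$$
If $s_0$ is small enough, independently of $\delta$, the displacement is
$\frac12$-Lipschitz in $\theta$, so $\Phi_s$ is a diffeomorphism of $\M$ which
preserves $\Gamma_\delta$.

We check that $g_s=\Phi_s^*g$ satisfies (\ref{tame}) uniformly in $x$ and $\delta$.
Outside $\Gamma_\delta$, $g_s=g$. Inside, since $\Phi_s$ preserves $r$, we have
$\Phi_s^*dr=dr$ and $\Phi_s^*(w^{-1}d\theta_j)=w^{-1}d\theta_j+s_j\omega$, with
$$
\omega=\kappa(r)\,(\nabla\beta)(\theta/\delta)\cdot\frac{d\theta}{w(r)}
+\delta\,\frac{\kappa'(r)}{w(r)}\,\beta(\theta/\delta)\,dr .
$$
As $\kappa'$ is compactly supported, $\omega$ has uniformly bounded coefficients in the
coframe $e$. Thus $\Phi_s^*e=(I+E_s)e$, where the matrix $E_s$ is linear in $s$ and
uniformly $O(|s|)$. In the coframe $e$, the matrix of $g_s$ is
$$
(I+E_s)^T\,(G\circ\Phi_s)\,(I+E_s).
$$
The $s$-derivatives of $G\circ\Phi_s$ are bounded because the $\theta$-derivatives of
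$G$ are. Decreasing $s_0$ so that $\|E_s\|\le1/2$, we obtain (\ref{tame}).

Now $\Phi_s$ is an isometry from $(\M,g_s)$ onto $(\M,g)$, and $u\circ\Phi_s=u$. Hence
$$
v\circ\Phi_s=f(\sqrt{L_s})u .
$$
On $\Omega=\{|r-r_0|<1,\ |\theta|<\delta/2\}$, the left hand side is
$v(r,\theta+\delta s)$. We differentiate at $s=0$ and apply Lemma \ref{smooth}. Since
$|\partial_r|_g\lesssim1$ and $dg\approx w(r_0)^{1-n}drd\theta$ on $\Omega$, we get
$$
\sum_{j\le1,\ |\alpha|\le n}\int_\Omega
|\partial_r^j(\delta\partial_\theta)^\alpha v|^2\,drd\theta
\lesssim w(r_0)^{n-1}|f|_N^2\|u\|_2^2 .
$$
By the Sobolev embedding in the variable $\theta/\delta$, and then in the single
variable $r$, the left hand side dominates $\delta^{n-1}|v(x)|^2$. This is (\ref{goal}).
\end{proof}

\begin{lemm}\label{ball}
For all $x\in\M$ and $t\ge1$,
$$
\int_{\Ball(x,t)}|K_f(x,y)|\,\rho(y)\,dg(y)\lesssim t^{3/2}\rho(x)|f|_N .
$$
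\end{lemm}

\begin{proof}
We write $|Y|$ for the $\tdg$ measure of a set $Y$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\int_Y|K_f(x,y)|\,\rho(y)\,dg(y)\le\|K_f(x,\cdot)\|_{L^2(Y,dg)}\,|Y|^{1/2}.
\end{equation}
By (\ref{2p}), $\|K_f(x,\cdot)\|_2\lesssim|f|_N$. By (\ref{lip}),
$|r-r(x)|\lesssim t$ on $\Ball(x,t)$, hence $|\Ball(x,t)|\lesssim t$. If
$r(x)\le R+2$, then $\rho(x)\approx1$ and (\ref{CS}) with $Y=\Ball(x,t)$ suffices.

Assume now that $x=(r_0,\theta_0)$ with $r_0>R+2$. We claim that, for some constant
$C_1$,
\begin{equation}\label{inclusion}
\Ball(x,t)\subset\Gamma_\delta,\qquad\delta=w(r_0)e^{C_1t}.
\end{equation}
We may suppose that $\delta\le1$. Along a unit speed path of length at most $t$ issued
from $x$, (\ref{lip}) gives $w(r)\le w(r_0)e^{Ct}=\delta e^{(C-C_1)t}$. For $C_1$ large
this is less than $w(R)$, so the path does not meet $\{r=R\}$. As long as $|\theta|<1$
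we have $|\dot\theta|\le C'w(r)$, hence
$|\theta|\le C't\,\delta e^{(C-C_1)t}\le\delta/2$ if $C_1$ is large. So the path stays
in $\Gamma_\delta$, as claimed.

Set $\delta_l=2^lw(r_0)$ and split $\Ball(x,t)$ into the sets
$$
Y_0=\Ball(x,t)\cap\Gamma_{\delta_0},\qquad
Y_l=\Ball(x,t)\cap\big(\Gamma_{\delta_l}\setminus\Gamma_{\delta_{l-1}}\big)
\quad(l\ge1).
$$
By (\ref{inclusion}), only $O(t)$ of them are non empty. For these,
$$
\|K_f(x,\cdot)\|_{L^2(Y_l,dg)}\lesssim2^{-l(n-1)/2}|f|_N,\qquad
|Y_l|\lesssim t\,\delta_l^{n-1}=t\,2^{l(n-1)}\rho(x)^2 .
$$
The first bound is (\ref{2p}) if $l=0$, and Lemma \ref{tube} if $l\ge1$. The second
follows from $\tdg\approx drd\theta$ if $\delta_l\le1$, and from
$|\Ball(x,t)|\lesssim t$ otherwise. By (\ref{CS}), each $Y_l$ contributes
$O(t^{1/2}\rho(x)|f|_N)$.
\end{proof}

\begin{prop}\label{far}
For every temperate weight $W$ there is $N'$ such that, for $1\le p\le\infty$,
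$$
\|W(r)\rho^{-1}f(\sqrt L)\rho u\|_{L^p(\M,\tdg)}\lesssim
|f|_{N'}\|W(r)u\|_{L^p(\M,\tdg)} .
$$
\end{prop}

\begin{proof}
With respect to $\tdg$, the kernel of $W(r)\rho^{-1}f(\sqrt L)\rho\,W(r)^{-1}$ is, by
(\ref{temperate}) and (\ref{lip}), dominated by the symmetric function
$$
H(x,y)=(1+d(x,y))^M\,\frac{|K_f(x,y)|}{\rho(x)\rho(y)} .
$$
Write $f=\sum f_j$. By (\ref{speed}), Lemma \ref{ball} with $t=2^j$, and
(\ref{pieces}),
$$
\sup_x\int H(x,y)\,\tdg(y)\lesssim\sum_{j\ge0}2^{j(M+3/2)}|f_j|_N\lesssim|f|_{N'} .
$$
The result follows from Schur's test.
\end{proof}

\section{Proofs of the main results}

We shall use Khintchine's inequality \cite[Appendix D]{St70}: for $1<p<\infty$ and
complex numbers $z_0,\ldots,z_m$,
\begin{equation}\label{khintchine}
\Big(\sum_{k\le m}|z_k|^2\Big)^{p/2}\le C_p\,2^{-m-1}
\sum_{\epsilon\in\{\pm1\}^{m+1}}\Big|\sum_{k\le m}\epsilon_kz_k\Big|^p .
\end{equation}
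Choose real valued $\psi_0\in C_0^\infty(\Ra)$ and $\psi\in C_0^\infty(0,+\infty)$
such that $\psi_0\varphi_0=\varphi_0$ and $\psi\varphi=\varphi$. We denote by
$A_k',B_k',c_k'$ the objects of Section \ref{local} associated with $(\psi_0,\psi)$.
Then $A_k'$ and $B_k'$ are self-adjoint and, by (\ref{partition}),
\begin{equation}\label{reproducing}
\sum_{k\ge0}A_k'A_k=\sum_{k\ge0}A_k=1\qquad\mbox{strongly on }L^2 .
\end{equation}
The exponent conjugate to $p$ is denoted by $p'$.

\subsection{Proof of Theorem \ref{main}}

Set $\widetilde A_k=\rho^{-1}A_k\rho$, so that
$S_{-\tD}u=(\sum_k|\widetilde A_ku|^2)^{1/2}$, and write $W$ for $W(r)$. The function
$V=W\rho^{2/p-1}$ satisfies the assumption of Proposition \ref{near}, by
(\ref{temperate}) and (\ref{lip}), and $\|Wv\|_{L^p(\tdg)}=\|V\rho v\|_p$ for all $v$.
We split $A_k$ as in Lemma \ref{split}, and apply Proposition \ref{near} to the $B_k$
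and Proposition \ref{far} to the $c_k$. Thanks to (\ref{ck}), this gives
$$
\Big\|W\sum_{k\le m}\epsilon_k\widetilde A_ku\Big\|_{L^p(\tdg)}
\lesssim\|Wu\|_{L^p(\tdg)},
$$
uniformly in $m$ and in the signs. Averaging the $p$-th power with (\ref{khintchine})
and letting $m\to\infty$, we obtain
\begin{equation}\label{upper}
\|WS_{-\tD}u\|_{L^p(\tdg)}\lesssim\|Wu\|_{L^p(\tdg)} .
\end{equation}

The converse follows by the usual duality argument. Since (\ref{partition}) has not
been used, (\ref{upper}) also holds for the square function $S'$ of the operators
$\widetilde A_k'=\rho^{-1}A_k'\rho$, with the weight $W^{-1}$ and the exponent $p'$.
For $v\in C_0^\infty(\M)$, (\ref{reproducing}) then gives
\begin{align*}
\Big|\int u\bar v\,\tdg\Big|
&=\Big|\sum_k\int\widetilde A_ku\ \overline{\widetilde A_k'v}\ \tdg\Big|
\le\int(S_{-\tD}u)(S'v)\,\tdg\\
&\lesssim\|WS_{-\tD}u\|_{L^p(\tdg)}\|W^{-1}v\|_{L^{p'}(\tdg)} .
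\end{align*}
Taking the supremum over $v$ completes the proof.\qed

\subsection{Proof of Theorem \ref{remainder}}

For $v\in C_0^\infty(\M)$, (\ref{reproducing}) yields, in $L^2(\M,dg)$,
$$
(u,v)=\sum_k(A_ku,B_k'v)+\sum_k\big(c_k'(\sqrt L)A_ku,v\big).
$$
By Proposition \ref{near} with $V=1$ and (\ref{khintchine}),
$\|(\sum_k|B_k'v|^2)^{1/2}\|_{p'}\lesssim\|v\|_{p'}$. So the first sum is
$O(\|S_Lu\|_p\|v\|_{p'})$. For the second one, (\ref{2p}) and (\ref{ck}) give
$$
\|c_k'(\sqrt L)A_ku\|_p\le\|c_k'(\sqrt L)A_k(L+i)^M\|_{L^2\to L^p}\|(L+i)^{-M}u\|_2
\lesssim2^{-k}\|(L+i)^{-M}u\|_2 .
$$
We sum over $k$ and take the supremum over $\|v\|_{p'}\le1$.\qed

\subsection{Proof of Theorem \ref{localized}}

We have the pointwise inequality
$$
S_L\big((1-\chi)u\big)\le|1-\chi|\,S_Lu+\sum_k\big|[B_k,\chi]u\big|
+\sum_k\big|[c_k(\sqrt L),\chi]u\big| .
$$
By (\ref{2p}) and (\ref{ck}), the last sum is $O(\|u\|_2)$ in $L^p$. The kernel of
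$[B_k,\chi]$ is $B_k(x,y)(\chi(y)-\chi(x))$. It vanishes unless $d(x,y)\le a$ and $x,y$
belong to a fixed compact set $X$. Hence, by (\ref{Bk}),
$$
\sum_k\big|[B_k,\chi]u(x)\big|\lesssim
\mathbf 1_X(x)\int_{\Ball(x,a)}d(x,y)^{1-n}|u(y)|\,dg(y).
$$
On $\Ra^n$, the convolution with $|z|^{1-n}\mathbf 1_{|z|\le1}$ maps $L^2$ to $L^p$ if
$2\le p<\infty$ and $\frac12-\frac1p\le\frac1n$. This is Young's inequality when the
last inequality is strict, and the Hardy-Littlewood-Sobolev inequality
\cite[Chapter V, Theorem 1]{St70} otherwise. Using finitely many charts, we see that
the first sum is also $O(\|u\|_2)$ in $L^p$. Theorem \ref{remainder} with $M=0$,
applied to $(1-\chi)u$, now gives
$$
\|(1-\chi)u\|_p\lesssim\|(1-\chi)S_Lu\|_p+\|u\|_2 .
$$
Since $p\ge2$, Minkowski's inequality bounds $\|(1-\chi)S_Lu\|_p$ by
$(\sum_k\|(1-\chi)A_ku\|_p^2)^{1/2}$. Finally $\|A_0u\|_p\lesssim\|u\|_2$ by
(\ref{2p}), and the theorem follows.\qed

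\end{document}
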